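\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ci}{\mathbf C_\infty}
\newcommand{\Cn}{\mathbf C_n}
\newcommand{\Chee}{\widehat\Phi_n}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\gap}{\mathsf g}
\newcommand{\Fl}{\operatorname{Fl}_E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lip}{\operatorname{lip}}

\begin{document}
\title{A quantitative Wulff theorem for supercritical bond percolation in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gold proved that the isoperimetric subgraphs of the supercritical percolation cluster in $[-n,n]^d$, $d\ge3$, converge to a Wulff crystal, and that the rescaled modified Cheeger constant converges. We show that the Cheeger constant converges at rate $n^{-\alpha+o(1)}$ and the subgraphs at rate $n^{-\alpha/2+o(1)}$, where $\alpha=(d-1)/(d+1)$. No exponent above one is valid for all supercritical $p$, so the first exponent is asymptotically optimal as $d\to\infty$. The lower bound and the shape estimate come from a quantitative Wulff inequality on the cluster. No regularity of the crystal is assumed.
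\end{abstract}

\tableofcontents

\section{\textbf{Introduction and results}}

\subsection{Motivation}
Consider bond percolation on $\Z^d$ with $d\ge3$ and $p\in(p_c(d),1]$. Let $\Ci$ be the infinite cluster, $\theta$ its density, and $\Cn=\Ci\cap[-n,n]^d$. For a vertex set $H$, let $J(H)$ be the number of open edges with exactly one endpoint in $H$. The \emph{modified Cheeger constant} is
\[
\Chee:=\min\Big\{\frac{J(H)}{|H|}:H\subset\Cn,\ 0<|H|\le|\Cn|/d!\Big\},
\]
and $\mathcal G_n$ denotes the collection of minimizers.

Gold \cite{Gold} constructed a norm $\beta$ that governs this problem. Write
\[
W:=\{\zeta\in\R^d:\xi\cdot\zeta\le\beta(\xi)\text{ for all }\xi\}
\]
for its unit Wulff crystal, and $W_{p,d}=r_0W\subset[-1,1]^d$ for the dilate of volume $2^d/d!$. He proved that almost surely $n\Chee$ tends to $\varphi:=d/(\theta r_0)$, and that the minimizers are within $\ell^1$-distance $o(n^d)$ of a translate of $nW_{p,d}$. His proof uses compactness and gives no rate. Our aim is a rate, with an exponent close to the best possible in high dimension.

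\subsection{Results}
Throughout, $\alpha:=(d-1)/(d+1)$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(n^{-j})$ for every $j$. Such events hold almost surely for all large $n$.

\begin{thm}\label{main}
Let $d\ge3$, $p>p_c(d)$ and $a<\alpha$. With overwhelming probability,
\[
\big|n\Chee-\varphi\big|\le n^{-a}
\qquad\text{and}\qquad
\max_{G_n\in\mathcal G_n}\inf_{x\in\R^d}n^{-d}\big\|\1_{G_n}-\1_{\Cn\cap(x+nW_{p,d})}\big\|_{\ell^1}\le n^{-a/2}.
\]
\end{thm}

Behind this is an inequality for all large subsets of the cluster. Set $I(m):=d|W|^{1/d}(m/\theta)^{(d-1)/d}$. For finite $H\subset\Ci$ define $r_H$ by $\theta|r_HW|=|H|$, and define the \emph{asymmetry}
\[
\mathcal A(H):=\inf_{x\in\R^d}\frac{|H\,\triangle\,(\Ci\cap(x+r_HW))|}{|H|}.
\]

\begin{thm}\label{wulff}
Let $d\ge3$, $p>p_c(d)$, $a<\alpha$ and $\kappa>0$. There is $c>0$ such that, with overwhelming probability, every $H\subset\Cn$ with $|H|\ge\kappa n^d$ satisfies
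\[
J(H)\ge\big(1+c\,\mathcal A(H)^2-n^{-a}\big)\,I(|H|).
\]
\end{thm}

\begin{rmk}\label{sharp}
The first bound of Theorem \ref{main} is false for $a>1$ when $p=1$. In that case $W=[-1,1]^d$, and $r_0=(d!)^{-1/d}$ is irrational. A cube of side $\lfloor(2n+1)r_0\rfloor$ is admissible, and for infinitely many $n$ this side is at least $(2n+\frac12)r_0$. For these $n$ we get $\varphi-n\Chee\ge\varphi/(4n+1)$. Thus the best exponent valid for all $p>p_c(d)$ lies in $[1-\frac2{d+1},1]$. We do not determine it for any fixed $d$.
\end{rmk}

\subsection{History and discussion}
The planar shape theorem is due to Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR}. Gold's theorem was carried over to the anchored profile by Dembin \cite{Dembin}, again without a rate. Fluctuation bounds are known for Cheeger constants \cite{PR} and for flat interfaces \cite{BR,DG}, but they do not compare the mean with the limit. Theorem \ref{wulff} is a random analogue of the inequality of Figalli, Maggi and Pratelli \cite{FMP}. For deterministic lattices see \cite{BEKR,CL,MS}.

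The main difficulty is curvature. If an interface is cut into flat pieces of diameter $r$, the seams produce a relative error of order $1/r$ and the flattening an error of order $(r/n)^2$. Such an argument cannot pass the exponent $2/3$. We instead glue flows in coordinates that are adapted to the configuration. The gluing then loses only a factor $n^{o(1)}$.

Several ingredients are borrowed. Bounding a perimeter by the flux of a transport map is Gromov's idea, used with Brenier's map \cite{Brenier} in \cite{FMP}. Our coordinates are modelled on the harmonic coordinates of homogenization \cite{AB,Kozlov}. Our planes and flows are random versions of plane-like minimizers and their calibrations \cite{CdlL,CGN}. Playing concentration against entropy follows Alexander \cite{Alexander}. From convex geometry we take Macbeath regions and cap coverings \cite{BL}, the universal barrier \cite{NN}, and the barycentric coordinates of \cite{WSHD}. The regularization in Section \ref{sec:map} is a variant of that of Lasry and Lions \cite{LL}.

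\subsection{Outline}
Section \ref{sec:coarse} replaces an arbitrary set by a deterministic pattern whose expected energy is hardly larger. Section \ref{sec:flat} builds stationary planes and flows. Section \ref{sec:glue} is the core of the paper: it realizes a slowly varying field $T:\R^d\to W$ as a microscopic flux. Section \ref{sec:map} constructs such a field with large divergence on any given set. The theorems are proved in Section \ref{sec:final}. Standard tools are collected in the appendix.

\subsection{Open problems}
\emph{(1) The exponent one.} We expect the first bound of Theorem \ref{main} to hold for all $a<1$. The value $\alpha$ comes from the entropy count in Section \ref{sec:coarse}, which ignores the stiffness of the interface.

\emph{(2) Lower bounds.} We have no analogue of Remark \ref{sharp} for $p<1$. We also do not claim that $\alpha/2$ is the true exponent for exact minimizers.

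\section{\textbf{Definitions and notation}}

Constants $c,C$ may depend on $p$, $d$ and other fixed parameters. The letter $L$ stands for a quantity $(\log n)^C$ that may change from line to line. We always take $n$ large. We write $|\cdot|$ for cardinality or volume, and $\om_e\in\{0,1\}$ for the state of the edge $e$. Shifts act by $(\tau_v\om)_e=\om_{e+v}$.

\subsection{Boundaries and the norm}\label{sec:norm}
Let $\pa E$ be the edge boundary of $E\subset\Z^d$. Given a closed cube $Q$, let $\pa_QE$ consist of the edges of $\pa E$ with an endpoint in $Q$, and let $J_Q(E)$ count the open ones. Given $E_0\subset\Z^d$, let $\mathcal F$ be the family of sets that agree with $E_0$ outside $Q$. We use two settings.

In the \emph{free setting}, $Q=[-2n,2n]^d$ and $E_0=\emptyset$. In the \emph{flat setting}, $Q$ is a centred cube of side $2n$ with a face normal to a unit vector $\nu$, and $E_0=\{v:v\cdot\nu\le0\}$. In the flat setting,
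\[
a_n(\nu):=(2n)^{1-d}\,\E\min_{\mathcal F}J_Q\longrightarrow\beta(\nu).
\]
This is the definition in \cite[Section 3]{Gold}, up to $O(n^{d-2})$ edges near the equator of $Q$.

\subsection{Stationary fields}
Let $\mathsf s$ be uniform on $[0,1)^d$ and independent of $\om$. Let $\Gamma$ be the union of the edges of $\Z^d+\mathsf s$, viewed as segments with length measure. A prime denotes the derivative along an edge in the positive coordinate direction.

A function on $\Gamma$ is \emph{stationary} if it has the form $f(v+\mathsf s+t\mathbf e_i)=f_i(\tau_v\om,t)$. We then write $\langle f\rangle:=\E\sum_i\int_0^1f_i\,dt$. Fubini's theorem gives the Campbell formula
\begin{equation}\label{campbell}
\E\int_\Gamma F(x,f(x))=\int_{\R^d}\langle F(x,f)\rangle\,dx .
\end{equation}

A \emph{flow} is a stationary function $z$ that is constant on edges, has $|z|\le\om$, and obeys Kirchhoff's law at every vertex. Its \emph{mean} is $\bar z=(\E z_i)_{i\le d}$. A \emph{plane of slope $\xi$} is a continuous function $u=\xi\cdot x+\phi$, linear on edges, with $\phi$ stationary and bounded. Its \emph{width} is $\sup|\phi|$. Summation by parts gives
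\begin{equation}\label{parts}
\langle zu'\rangle=\xi\cdot\bar z .
\end{equation}

We identify a finite vertex set $E$ with the union of its half-edges in $\Gamma$, and an edge of $\pa E$ with its midpoint. For $e\in\pa E$, let $\varsigma_e=1$ if the positive direction leaves $E$, and $\varsigma_e=-1$ otherwise. If $y$ is Lipschitz along edges and obeys Kirchhoff's law, then
\begin{equation}\label{green}
\Fl(y):=\sum_{e\in\pa E}\varsigma_e\,y(e)=\int_Ey' .
\end{equation}

\subsection{The geometry of $W$}
Let $\gamma$ be the norm with unit ball $W$. For $\zeta$ in the interior of $W$ define the \emph{gap}, the \emph{depth} and the \emph{local norm} by
\[
\gap(\xi,\zeta):=\beta(\xi)-\xi\cdot\zeta,\qquad
\sigma(\zeta):=1-\gamma(\zeta),\qquad
\|m\|_\zeta:=\sup_{\xi\ne0}\frac{|\xi\cdot m|}{\gap(\xi,\zeta)} .
\]
The unit ball of $\|\cdot\|_\zeta$ is the Macbeath region $M_\zeta:=(W-\zeta)\cap(\zeta-W)$. We have $\sigma(\zeta)\beta\le\gap(\cdot,\zeta)\le2\beta$, with equality on the left for some $\xi\neq0$. Hence $\gamma/2\le\|\cdot\|_\zeta\le\gamma/\sigma(\zeta)$. Directly from the definition,
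\begin{equation}\label{slow}
\|\zeta'-\zeta\|_\zeta\le t\quad\Longrightarrow\quad
|\gap(\cdot,\zeta')-\gap(\cdot,\zeta)|\le t\,\gap(\cdot,\zeta).
\end{equation}
For $t=1/2$ this makes the depths and local norms at $\zeta$ and $\zeta'$ comparable. We write $\lip_\zeta\psi$ for the Lipschitz constant of $\psi$ in the norm $\|\cdot\|_\zeta$.

\section{\textbf{Coarse graining}}\label{sec:coarse}

Let $k:=\lceil n^{2/(d+1)}\rceil$, so that $k/n$ and $k^{-(d-1)/2}$ are both of order $n^{-\alpha}$. A \emph{block} is a cube $kv+[0,k]^d$ with $v\in\Z^d$. Given $E\in\mathcal F$, a block is \emph{full}, \emph{empty} or \emph{mixed} according as all, none, or some but not all of its vertices lie in $E$. The \emph{pattern} of $E$ lists these labels for the blocks meeting $Q$.

For a pattern $\pi$, let $\mathcal F_\pi$ consist of the $E\in\mathcal F$ with pattern $\pi$ and $|\pa_QE|\le L_1n^{d-1}$. Here $L_1$ is a power of $\log n$ fixed in the next proof. Put $G_\pi:=\min_{\mathcal F_\pi}J_Q$.

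\begin{prop}\label{coarse}
Fix $C_0$. In either setting, and uniformly in $\nu$, the following holds w.o.p. For every $F\in\mathcal F$ with $J_Q(F)\le C_0n^{d-1}$ there are a pattern $\pi$ with at most $L(n/k)^{d-1}$ mixed blocks and a set $E\in\mathcal F_\pi$ such that
\[
|(E\triangle F)\cap\Ci|\le Ln^{d-\alpha},\qquad \E G_\pi\le J_Q(F)+Ln^{d-1-\alpha}.
\]
\end{prop}

\begin{proof}
Work on the event of Lemma \ref{good}, with $\ell=(\log n)^2$. Near $Q$, choose a map $\mathsf r$ into $\Ci$ that fixes $\Ci$, is constant on finite clusters, and moves vertices by at most $2\ell$. The images of two neighbours are joined by an open path of length at most $C\ell$. So for $S\subset\Ci\cap Q$, each edge of $\pa\,\mathsf r^{-1}(S)$ is within $C\ell$ of an open edge of $\pa S$. The isoperimetric inequality in $\Z^d$ then gives
\begin{equation}\label{weakiso}
|S|^{(d-1)/d}\le L_0\,J(S)
\end{equation}
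for a power $L_0$ of $\log n$.

Let $\lambda=1/(6L_0k)$, and let $E$ minimize $J_Q(E)+\lambda|(E\triangle F)\cap\Ci|$ over $\mathcal F$. Comparison with $F$ gives $J_Q(E)\le J_Q(F)$ and the bound on $(E\triangle F)\cap\Ci$. We may assume $\1_E=\1_E\circ\mathsf r$ on every finite cluster contained in $Q$, since this does not increase the functional. Then each edge of $\pa_QE$ is within $C\ell$ of $\pa Q$ or of an open edge of $\pa_QE$. This gives $|\pa_QE|\le L_1n^{d-1}$ and defines $L_1$.

Next we count mixed blocks. At most $C(n/k)^{d-1}$ blocks are within $Ck$ of $\pa Q$. Any other mixed block is within $2\ell$ of some $x\in E\cap\Ci$. For $r\le k$ let $S_r=E\cap\Ci\cap(x+[-r,r]^d)$. Comparing $E$ with $E\setminus S_r$ gives
\[
J(S_r)\le4d\,(|S_{r+1}|-|S_r|)+\lambda|S_r|.
\]
By \eqref{weakiso} the last term is at most $J(S_r)/2$. Hence $|S_{r+1}|-|S_r|\ge|S_r|^{(d-1)/d}/L$, and so $|S_k|\ge k^d/L$. The same argument applies to the complement of $E$. By the relative isoperimetric inequality in a box, $\pa E$ has at least $k^{d-1}/L$ edges within $Ck$ of the block. Thus there are at most $L(n/k)^{d-1}$ mixed blocks.

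Two intersecting blocks that are not mixed have the same label. A pattern is therefore determined by its mixed blocks and the labels of their neighbours, or by a single label if no block is mixed. So there are at most $\exp(L(n/k)^{d-1})$ relevant patterns.

As a function of real edge weights, $G_\pi$ is concave and $(L_1n^{d-1})^{1/2}$-Lipschitz for the Euclidean norm. By Theorem \ref{tal} and a union bound, w.o.p.\ $\E G_\pi\le G_\pi+Ln^{d-1}k^{-(d-1)/2}$ for all these patterns. For the pattern of $E$ we have $G_\pi\le J_Q(F)$.
\end{proof}

\section{\textbf{Stationary planes and flows}}\label{sec:flat}

Let $\beta_h(\nu)$ be the infimum of $\langle\om|u'|\rangle$ over planes of slope $\nu$ and width at most $h$.

\begin{prop}\label{planes}
We have $\inf_h\beta_h=\beta$ on the unit sphere. Moreover, there is $\e=Ln^{-\alpha}$ such that, with $h:=\e n$, every $\xi\ne0$ is the slope of a plane $u_\xi$ of width at most $h\beta(\xi)$ with
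\[
\langle\om|u_\xi'|\rangle\le(1+\e)\beta(\xi).
\]
\end{prop}

\begin{proof}
Work in the flat setting. We first show that, for every $h$,
\begin{equation}\label{flat1}
a_n(\nu)\le\beta_h(\nu)+C(h+1)/n.
\end{equation}
We may assume $h\le n/2$. Let $u$ have slope $\nu$ and width at most $h$, and let $t$ be uniform on $[0,1]$. Take the vertex set $\{u\le t\}$ inside $Q$ and $E_0$ outside. The patching creates at most $C(h+1)n^{d-2}$ boundary edges.

By the coarea formula, the other open boundary edges number on average at most $\int\om|u'|\1_{[0,1]}(u)$. The integral is over the part of $\Gamma$ in an infinite cylinder with axis $\nu$ and base area $(2n+C)^{d-1}$. By \eqref{campbell} its expectation is $(2n+C)^{d-1}\langle\om|u'|\rangle$. This proves \eqref{flat1}, and hence $\beta\le\beta_h$.

We next show that
\begin{equation}\label{flat2}
\beta_{Lk}(\nu)\le a_n(\nu)+Ln^{-\alpha}.
\end{equation}
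Let $S=(2n)^{d-1}$. By Markov's inequality, $\min J_Q\le Sa_n+1$ has probability at least $cn^{1-d}$, so this event meets the event of Proposition \ref{coarse}. We obtain a deterministic pattern $\pi$ with at most $L(n/k)^{d-1}$ mixed blocks and $\E G_\pi\le Sa_n+Ln^{d-1-\alpha}$. Let $E(\om)$ attain $G_\pi$, fix any $E_1\in\mathcal F_\pi$, and set
\[
\phi(\om):=\frac1S\sum_{v\in\Z^d}\big(\1_{E_1}(v)-\1_{E(\tau_{-v}\om)}(v)\big).
\]
Only vertices of mixed blocks contribute, so $|\phi|\le Lk$. Let $\sum^*$ run over the $v$ for which $\{v,v+\mathbf e_i\}$ has an endpoint in $Q$. Then
\[
\nu_i^*+\phi(\tau_{\mathbf e_i}\om)-\phi(\om)=\frac1S\sum\nolimits^*\big(\1_{E(\tau_{-v}\om)}(v)-\1_{E(\tau_{-v}\om)}(v+\mathbf e_i)\big),
\]
where $\nu^*_i:=S^{-1}\sum^*(\1_{E_1}(v)-\1_{E_1}(v+\mathbf e_i))$. This last sum telescopes along lattice lines, so it is unchanged if $E_1$ is replaced by $E_0$. Hence $\nu^*=\nu+O(1/n)$. Take absolute values, multiply by $\om_{\{0,\mathbf e_i\}}$, sum over $i$ and take expectations. By stationarity the right side contributes at most $\E G_\pi/S$. This proves \eqref{flat2}.

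Now \eqref{flat1} at scale $n$ and \eqref{flat2} at scale $2n$ give $a_n\le a_{2n}+Ln^{-\alpha}$. Summing over dyadic multiples of $n$ gives $a_n\le\beta+Ln^{-\alpha}$. Inserting this into \eqref{flat2} and using homogeneity finishes the proof.
\end{proof}

From now on $\e$, $h$ and the planes $u_\xi$ are fixed, with $h\ge k$.

\begin{prop}\label{flows}
Every $\zeta\in W$ is the mean of a flow $z_\zeta$. For interior $\zeta$ there are flows $Z_\zeta$ of mean $\zeta$, smooth in $\zeta$, such that
\begin{equation}\label{harnack}
|\pa_mZ_\zeta|\le2d\,\|m\|_\zeta\,(\om-|Z_\zeta|),\qquad m\in\R^d.
\end{equation}
In particular, $\om\pm Z_{\zeta'}$ is comparable to $\om\pm Z_\zeta$ when $\|\zeta'-\zeta\|_\zeta\le1/2$.
\end{prop}

\begin{proof}
The stationary functions that are constant on edges and satisfy $|z|\le\om$ form a weakly compact convex subset of $L^2$. By the minimax theorem,
\[
\beta(\nu)=\inf_u\sup_z\langle zu'\rangle=\sup_z\inf_u\langle zu'\rangle,
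\]
where $u$ runs over planes of slope $\nu$. The last infimum is $\nu\cdot\bar z$ if $z$ is a flow, and $-\infty$ otherwise. So the compact convex set of means has support function $\beta$, and equals $W$.

Let $z_\zeta$ be the flow of mean $\zeta$ with least $L^2$ norm, which is measurable in $\zeta$. Define
\[
Z_\zeta:=\int_{\mathbb S^{d-1}}q_\zeta(\nu)\,z_{\nabla\beta(\nu)}\,d\nu,
\]
where $q_\zeta$ is the probability density proportional to $\gap(\nu,\zeta)^{-d}$. This is the law of the direction of $\xi$ under the density proportional to $e^{-\gap(\xi,\zeta)}$ on $\R^d$. Since $\int(\nabla\beta(\xi)-\zeta)e^{-\gap(\xi,\zeta)}d\xi=0$, the mean of $Z_\zeta$ is $\zeta$. Finally, $|\pa_m\log q_\zeta|\le2d\|m\|_\zeta$ and $\om\pm Z_\zeta=\int q_\zeta\,(\om\pm z)$, with $\om\pm z\ge0$. This gives \eqref{harnack}.
\end{proof}

\section{\textbf{Gluing flows}}\label{sec:glue}

Fix $\delta\in(0,\alpha/10)$ and put $\Lambda:=n^\delta$. In this section $E$ is a finite random vertex set, and $A,D\subset\R^d$ are bounded deterministic Borel sets such that
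\begin{equation}\label{frame}
\1_E=\1_A\ \text{ on }\Gamma\setminus D,\qquad \pa A+dhW\subset D.
\end{equation}

\begin{prop}\label{glue}
Let $T:\R^d\to W$ be locally Lipschitz. Suppose that $\sigma(T)\ge\Lambda^3\e$ and that, almost everywhere,
\begin{equation}\label{hilbert}
\|\nabla T\,m\|_T\le\frac{C_1}n\|m\|_T,\qquad m\in\R^d.
\end{equation}
Define the \emph{excess} $\mu:=\E\sum_{e\in\pa E}\big(\om_e-\varsigma_eZ_{T(e)}(e)\big)\ge0$. Then
\[
c\mu-\mathcal E\le\E J(E)-\int_A\dv T\le C\mu+\mathcal E,
\qquad
\mathcal E:=\frac{C\Lambda^2}n\Big(\int_A\frac{\e}{\sigma(T)}+|D|\Big).
\]
\end{prop}

\subsection{Charts}
Let $\sigma(\zeta)\ge\e$. In $\{\xi:\gap(\xi,\zeta)\le1\}$ choose $\xi_1,\dots,\xi_d$ with the largest determinant in absolute value. By Cramer's rule, $\|m\|_\zeta\le\sum_a|\xi_a\cdot m|$. Also $\beta(\xi_a)\le1/\sigma(\zeta)$. The \emph{chart} of $\zeta$ is the map $X:\Gamma\to\R^d$ defined by $\xi_a\cdot X=u_{\xi_a}$ for $a\le d$. The function $X-x$ is stationary, and by Proposition \ref{planes} and \eqref{parts},
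\begin{equation}\label{chart}
X-x\in U_\zeta:=\frac{dh}{\sigma(\zeta)}M_\zeta,\qquad\langle zX'\rangle=\bar z\quad\text{for every flow }z.
\end{equation}
By \eqref{campbell}, $X$ almost surely avoids any given null set at almost every point of $\Gamma$. So the chain rule applies to Lipschitz functions of $X$.

Suppose $\gap(\cdot,\zeta')\le2\gap(\cdot,\zeta)$. The function $\om|u_{\xi_a}'|-Z_{\zeta'}u_{\xi_a}'$ is nonnegative. Its mean is at most $\gap(\xi_a,\zeta')+\e\beta(\xi_a)\le3$. Using this for both $\zeta$ and $\zeta'$, we get the basic estimates
\begin{equation}\label{key}
\big\langle(\om-|Z_\zeta|)\,\|X'\|_\zeta\big\rangle\le C,\qquad
\big\langle|Z_{\zeta'}-Z_\zeta|\,\|X'\|_\zeta\big\rangle\le C.
\end{equation}
They hold although $\|X'\|_\zeta$ may be as large as $1/\sigma(\zeta)$. This gain is what makes seams cheap.

For a bounded set $S\subset\R^d$ put
\[
N_\zeta(S):=\sup_{m\in U_\zeta}\int_S|\1_A(x+m)-\1_A(x)|\,dx+|D\cap(S+U_\zeta)|.
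\]
By \eqref{frame}, $|\1_E-\1_A(X)|\le\1_D+|\1_A-\1_A(X)|$. So for stationary $f\ge0$, \eqref{campbell} gives
\begin{equation}\label{swap}
\E\int_\Gamma f\,\1_S(X)\,|\1_E-\1_A(X)|\le\langle f\rangle N_\zeta(S).
\end{equation}

Let $\zeta'$ be as above, let $y=Z_{\zeta'}-Z_\zeta$, and let $\psi$ be Lipschitz with support in $S$. By \eqref{green}, $\Fl(\psi(X)y)=\int_Ey\,\nabla\psi(X)\cdot X'$. We may bound $\1_E$ by $\1_{A\cup D}$, or replace it by $\1_A(X)$ using \eqref{swap}. With \eqref{campbell}, \eqref{chart} and \eqref{key}, these two choices give
\begin{align}
\big|\E\Fl(\psi(X)y)\big|&\le C\lip_\zeta\psi\cdot|(A\cup D)\cap(S+U_\zeta)|,\label{crude}\\
\Big|\E\Fl(\psi(X)y)-\int_A(\zeta'-\zeta)\cdot\nabla\psi\Big|&\le C\lip_\zeta\psi\cdot N_\zeta(S).\label{fine}
\end{align}

\subsection{A Poincar\'e inequality}
The region $U_\zeta$ can be much longer than $h$ in directions nearly tangent to $\pa W$. We show that $A$ is almost invariant in these directions unless $E$ has a large excess. Let
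\[
\mu_\zeta(S):=\E\sum_{e\in\pa E\cap S}\big(\om_e-\varsigma_eZ_\zeta(e)\big).
\]

\begin{lem}\label{poincare}
Fix $r>0$. Let $\sigma=\sigma(\zeta)\ge\Lambda^3\e$, let $x_0\in\R^d$, and write $V(t)=x_0+tnM_\zeta$. Then
\[
N_\zeta(V(2r))\le\Lambda^2\mathcal R,\qquad
\mathcal R:=\frac h\sigma\mu_\zeta(V(5r))+\frac\e\sigma|A\cap V(5r)|+|D\cap V(5r)|.
\]
\end{lem}

\begin{proof}
Let $\zeta_j$ be the point of the segment $[0,\zeta]$ with depth $\sigma_j=\min(1,\Lambda^j\sigma)$. We have $\zeta_0=\zeta$, and $\zeta_{j_*}=0$ for some $j_*\le1+1/\delta$. We use the index $j$ for objects attached to $\zeta_j$.

If $\zeta\neq0$ and $\hat\zeta=\zeta/\gamma(\zeta)$, then $\gap(\cdot,\zeta_j)=(1-\sigma_j)\gap(\cdot,\hat\zeta)+\sigma_j\beta$, where $0\le\gap(\cdot,\hat\zeta)\le2\beta$. Hence $\gap(\cdot,\zeta_j)/\sigma_j$ decreases in $j$, and $\gap(\cdot,\zeta_i)\le2\gap(\cdot,\zeta_j)$ for $i\le j$. It follows that
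\[
\|\cdot\|_0\le\frac{\sigma_j}\sigma\|\cdot\|_j,\qquad U_j\subset U_0\subset d\Lambda^{-3}nM_\zeta,\qquad U_{j-1}\subset2\Lambda U_j .
\]

\emph{Step 1: the excess at level $j$.} Take $0\le\psi\le1$ equal to one on $V(7r/2)$ and to zero outside $V(4r)$, with $\lip_{\zeta}\psi\le C/n$. Then $\lip_{\zeta_j}\psi\le C\sigma_j/(\sigma n)$. Apply \eqref{crude} in the chart of $\zeta_j$ to $y=Z_\zeta-Z_{\zeta_j}$. This gives
\[
\mu_j(V(3r))\le\mu_0(V(5r))+\frac{C\sigma_j}{\sigma n}|(A\cup D)\cap V(5r)|.
\]
Therefore $(h/\sigma_j)\,\mu_j(V(3r))\le C\mathcal R$.

\emph{Step 2: from level $j$ to level $j-1$.} Write $S^+$ for an enlargement $S+C\Lambda U_0$, and suppose $S^+\subset V(3r)$. Choose a basis $m_1,\dots,m_d\in U_j$ of maximal determinant. In the coordinates $w$ of this basis, $U_j$ lies between the unit balls of $\ell^1$ and $\ell^\infty$. Let $K$ be a fixed smooth function of $w$ supported in the unit $\ell^1$-ball. Let $K_t$ be its dilate by $t\in[1,\Lambda]$, normalized to preserve the $L^1$ norm.

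Apply \eqref{fine} in the chart of $\zeta_j$, with $\zeta'=\zeta_j+\sigma_jm_a/(2dh)$ and $\psi=K_t(-\,\cdot)*f$, where $|f|\le\1_S$. Here $|\psi|\le C$ and $\lip_{\zeta_j}\psi\le C\sigma_j/(ht)$. By \eqref{harnack}, $|y|\le C(\om-|Z_{\zeta_j}|)$, so the expected flux is at most $C\mu_j(S^+)$ in absolute value. Taking the supremum over $f$ and using Step 1,
\begin{equation}\label{lp}
\int_S|m_a\cdot\nabla(K_t*\1_A)|\le C\mathcal R+\frac Ct\,N_j(S^+).
\end{equation}

Let $\rho$ be such a function that is also a probability density. Then $\int_S|\1_A-\rho_1*\1_A|\le N_j(S)$. Moreover $\pa_t\rho_t=-\sum_am_a\cdot\nabla K^a_t$, where $K^a=w_a\rho$. Integrating \eqref{lp} over $t\in[1,\Lambda]$ gives
\[
\int_S|\1_A-\rho_\Lambda*\1_A|\le C\Lambda\mathcal R+C(\log\Lambda)N_j(S^+).
\]
By \eqref{lp} with $t=\Lambda$, the same bound holds for the change in $\rho_\Lambda*\1_A$ under translation by a vector of $2\Lambda U_j$. This set contains $U_{j-1}$. Enlarging $S^+$, we conclude that
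\[
N_{j-1}(S)\le C\Lambda\mathcal R+C(\log\Lambda)N_j(S^+).
\]

\emph{Step 3: iteration.} Since $U_{j_*}=dhW$, \eqref{frame} gives $N_{j_*}(S)\le2|D\cap S^+|$. Start from $S=V(2r)$ and apply Step 2 at most $j_*$ times. All enlargements stay in $V(3r)$, because $\Lambda U_0\subset d\Lambda^{-2}nM_\zeta$. We obtain $N_0(V(2r))\le\Lambda(C\log\Lambda)^{j_*+1}\mathcal R\le\Lambda^2\mathcal R$.
\end{proof}

\subsection{Proof of Proposition \ref{glue}}
Write $V_x(t)=x+tnM_{T(x)}$. By \eqref{hilbert}, \eqref{slow} and continuity, there is a constant $r>0$ such that $\|T-T(x)\|_{T(x)}\le1/2$ on $V_x(5r)$, for every $x$.

Choose a maximal family of points $x_i$ whose sets $V_{x_i}(r/20)$ are disjoint. Write $V_i=V_{x_i}$, $\zeta_i=T(x_i)$ and $\sigma_i=\sigma(\zeta_i)$. When two sets $V_x(5r)$ meet, their local norms differ by a factor of at most three. So the $V_i(r/2)$ cover $\R^d$, and by comparing volumes the $V_i(5r)$ have bounded overlap.

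Take $0\le\chi_i\le1$ equal to one on $V_i(r)$ and to zero outside $V_i(2r)$, with $\lip_{\zeta_i}\chi_i\le C/n$. Let $X_i$ be the chart of $\zeta_i$, and set
\[
\bar\chi_i:=\frac{\chi_i}{\sum_j\chi_j},\qquad
\vartheta_i:=\frac{\chi_i(X_i)}{\sum_j\chi_j(X_j)},\qquad
y:=\sum_i\vartheta_i\,Z_{T(X_i)} .
\]
By \eqref{chart}, the denominators are at least one and $\vartheta_i$ vanishes outside $V_i(3r)$. The function $y$ obeys Kirchhoff's law. By Proposition \ref{flows}, $\om\pm y(x)$ is comparable to $\om\pm Z_{T(x)}(x)$. Hence
\begin{equation}\label{excess}
c\mu\le\E J(E)-\E\Fl(y)\le C\mu .
\end{equation}

It remains to compute $\E\Fl(y)=\E\int_Ey'$. Since $\sum_i\vartheta_i'=0$,
\[
y'=\sum_i\vartheta_i\,\big(Z_{T(X_i)}\big)'+\sum_i\vartheta_i'\,\big(Z_{T(X_i)}-Z_{T(x)}\big).
\]
Put $f_i:=(\om-|Z_{\zeta_i}|)\|X_i'\|_{\zeta_i}$, so that $\langle f_i\rangle\le C$ by \eqref{key}. On $V_i(3r)$, the bounds \eqref{harnack}, \eqref{hilbert} and \eqref{chart} give
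\begin{gather*}
\big|(Z_{T(X_i)})'\big|\le\frac Cnf_i,\qquad
|Z_{T(X_i)}-Z_{T(x)}|\le\frac{C\e}{\sigma_i}(\om-|Z_{\zeta_i}|),\\
|\vartheta_i-\bar\chi_i(X_i)|\le\frac{C\e}{\sigma_i},\qquad
|\vartheta_i'|\le\frac Cn\sum_j\|X_j'\|_{\zeta_j}\1_{V_j(3r)}.
\end{gather*}
Depths and the functions $\om-|Z_{\zeta_i}|$ are comparable for overlapping cells. Therefore
\[
y'=\sum_i\bar\chi_i(X_i)\big(Z_{T(X_i)}\big)'+O\Big(\sum_i\frac{\e}{n\sigma_i}f_i\1_{V_i(3r)}\Big).
\]
By \eqref{campbell}, the expected integral of the error term over $E\subset A\cup D$ is at most $\mathcal E$.

In the $i$th main term, replace $\1_E$ by $\1_A(X_i)$. By \eqref{swap} this costs at most $Cn^{-1}N_{\zeta_i}(V_i(2r))$. Now $\langle\pa_mZ_\zeta\,X_i'\rangle=m$ by \eqref{chart}. So \eqref{campbell} and a translation of the variable of integration give the exact identity
\[
\E\int_\Gamma(\bar\chi_i\1_A)(X_i)\,\big(Z_{T(X_i)}\big)'=\int_A\bar\chi_i\dv T .
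\]
These terms sum to $\int_A\dv T$. Finally $h/(n\sigma_i)\le\Lambda^{-3}$, so Lemma \ref{poincare} and bounded overlap give
\[
\frac Cn\sum_iN_{\zeta_i}(V_i(2r))\le\frac C\Lambda\,\mu+\mathcal E .
\]
The term $C\mu/\Lambda$ is absorbed by \eqref{excess}. \qed

\section{\textbf{A transport map with bounded derivative}}\label{sec:map}

Brenier's map need not satisfy \eqref{hilbert}. We correct this in two ways. We transport in the dual coordinates of the barrier $B$ of Lemma \ref{barrier}, and we then cap the eigenvalues without losing divergence.

\begin{prop}\label{map}
Let $0<\eta<1/2$, and let $A$ be a bounded Borel set with $|A|=|(1-\eta)W|$. There are a Lipschitz map $T:\R^d\to W$ and a set $A'\subset A$ with the following properties.

(i) $\sigma(T)\ge c\eta$.

(ii) Almost everywhere, $\nabla T$ is self-adjoint for the inner product $B''(T)$, with eigenvalues in $[0,2d]$.

(iii) $T$ is a measure-preserving injection of $A'$ into $(1-\eta)W$, and $\det\nabla T=1$ almost everywhere on $A'$.

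(iv) Almost everywhere on $A\setminus A'$, the number $2d$ is an eigenvalue of $\nabla T$.
\end{prop}

\begin{proof}
Let $\Theta$ be the Legendre transform of $B$, so that $\nabla\Theta=(\nabla B)^{-1}$. By Lemma \ref{barrier}, $\nabla B$ maps $(1-\eta)W$ into $\mathcal K:=\{\beta\le d/\eta\}$. Brenier's theorem (Theorem \ref{brenier}) gives a continuous function $w_0$ on $\mathcal K$ such that the gradient of
\[
\psi_0(x):=\max_{\xi\in\mathcal K}\,(x\cdot\xi-w_0(\xi))
\]
pushes $\1_A\,dx$ to the image of $\1_{(1-\eta)W}\,d\zeta$ under $\nabla B$. Thus $\nabla\Theta(\nabla\psi_0)$ is a measure-preserving bijection from $A$ to $(1-\eta)W$, up to null sets.

Let $t=1/(2d)$, and let $w$ be the convex envelope of $w_0-t\Theta$ on $\mathcal K$, extended by $+\infty$. Put
\[
\psi(x):=\max_{\xi\in\mathcal K}\,(x\cdot\xi-t\Theta(\xi)-w(\xi))\ge\psi_0(x).
\]
Since $\Theta$ is uniformly convex on $\mathcal K$, the maximizer $\xi(x)=\nabla\psi(x)$ is unique and Lipschitz. Set $T:=\nabla\Theta(\xi)$. Property (i) follows from $\xi\in\mathcal K$ and Lemma \ref{barrier}.

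The point $Y(x):=x-tT(x)$ is a subgradient of $w$ at $\xi(x)$. Hence $(Y(x)-Y(x'))\cdot(\xi(x)-\xi(x'))\ge0$. Almost everywhere, the symmetric matrix $S=\nabla\xi\ge0$ therefore satisfies $S\ge tS\Theta''S$. Since $\nabla T=\Theta''S$ and $\Theta''=B''(T)^{-1}$, this gives (ii).

Let $A'$ be $A\cap\{\psi=\psi_0\}$ with a suitable null set removed. There $\nabla\psi=\nabla\psi_0$, and (iii) follows from the area formula.

Suppose now that $\psi(x)>\psi_0(x)$. Then $w<w_0-t\Theta$ at $\xi(x)$. So $\xi(x)$ is interior to a segment on which $w$ is affine. The Legendre transform of $w$ is then not differentiable at $Y(x)$. Thus the Lipschitz map $Y$ sends $\{\psi>\psi_0\}$ into a null set. By the area formula, $\det(\mathrm{Id}-t\nabla T)=0$ almost everywhere on this set, which is (iv).
\end{proof}

\section{\textbf{Bounds on the boundary and main results}}\label{sec:final}

In this section $\eta:=\Lambda^4\e$ and $m_n:=\theta|nW_{p,d}|$, so that $I(m_n)/m_n=\varphi/n$. By Lemma \ref{good}, w.o.p.\ $|\Cn|/d!=(1+O(\eta))m_n$.

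\subsection{The upper bound}

\begin{prop}\label{upper}
With overwhelming probability, $n\Chee\le(1+C\Lambda^2\eta)\varphi$.
\end{prop}

\begin{proof}
Let $R=(1-\Lambda\eta)r_0n$ and $A=RW$. Take $\xi_1,\xi_2,\dots$ from Lemma \ref{caps} with $s=\eta$. Let $t$ be independent and uniform on $[R,(1+\eta)R]$, and let $E$ be the set of vertices at which $u_{\xi_j}\le t$ for all $j$. Then \eqref{frame} holds with $D=\{x:|\gamma(x)/R-1|\le C\eta\}$.

Let $T(x)=(1-\eta)x/\max(\gamma(x),R)$. Inside $A$, condition \eqref{hilbert} is clear. Outside $A$,
\[
\nabla T\,m=\frac{1-\eta}{\gamma(x)}\Big(m-(\xi\cdot m)\frac x{\gamma(x)}\Big),\qquad\xi=\nabla\gamma(x).
\]
Here $|\xi\cdot m|\le\eta\|m\|_T$ and $\|x/\gamma(x)\|_T\le1/\eta$, so \eqref{hilbert} holds there too.

Each $e\in\pa E$ crosses the level $t$ of some $u_{\xi_j}$. It then lies in $S_j:=D\cap\{\xi_j\cdot x\ge(1-C\eta)R\}$, and $\varsigma_e$ is the sign of $u_{\xi_j}'$. A given edge crosses this level with conditional probability at most $|u_{\xi_j}'|/(\eta R)$. Averaging over $\om$ and $\mathsf s$, and using \eqref{parts},
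\[
\mu\le\frac1{\eta R}\sum_j\int_{S_j}\big(1+\e-\xi_j\cdot T(x)\big)\,dx\le\frac CR\sum_j|S_j|\le C\eta R^{d-1}.
\]
The last step is Lemma \ref{caps}. Since $\int_A\dv T\le d|W|R^{d-1}$ and $\int_A1/\sigma(T)\le CR^d\log n$, Proposition \ref{glue} gives
\[
\E J(E)\le(1+C\Lambda^2\eta)\,d|W|R^{d-1}.
\]

Let $G$ be the minimum of $J(F)$ over vertex sets $F$ lying between $\Z^d\cap(1-C\eta)A$ and $(1+C\eta)A$. Then $\E G\le\E J(E)$. The variable $G$ depends on at most $C\eta n^d$ edges, each of which changes it by at most one. The bounded differences inequality gives $G\le\E G+\eta n^{d-1}$ outside an event of probability $\exp(-c\eta n^{d-2})$.

Let $F$ attain $G$, and put $H=F\cap\Ci$. Then $J(H)\le G$ and $H\subset nW_{p,d}\subset[-n,n]^d$. By Lemma \ref{good}, w.o.p.\ $|H|=(1+O(\eta))(1-\Lambda\eta)^dm_n$. So $H$ is admissible, and it gives the stated bound.
\end{proof}

\subsection{The lower bound}
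We now prove Theorem \ref{wulff}. Work on the events of Lemma \ref{good} and of Proposition \ref{coarse} in the free setting. Since $\mathcal A(H)\le C$, we may assume $J(H)\le C_0n^{d-1}$ for a large constant $C_0$.

Apply Proposition \ref{coarse} to $F=H$. Let $A_\pi$ be the union of the full blocks of the resulting pattern $\pi$. Its boundary is covered by the mixed blocks, so it has perimeter at most $Ln^{d-1}$. Define $R$ by $|A_\pi|=|(1-\eta)RW|$. Then $R$ is of order $n$, and by Lemma \ref{good},
\begin{equation}\label{volume}
|H\triangle(\Ci\cap A_\pi)|\le\eta n^d,\qquad r_H=(1+O(\eta))R.
\end{equation}

From here on, regard $\pi$ as deterministic. Let $E$ attain $G_\pi$ in an independent configuration, and put $P:=R^{1-d}\,\E J(E)$. Since $I(|H|)=d|W|r_H^{d-1}$, Proposition \ref{coarse} gives
\begin{equation}\label{P}
\frac{P}{d|W|}\le\frac{J(H)}{I(|H|)}+C\eta .
\end{equation}
Condition \eqref{frame} holds for $A_\pi$, with $D$ the $Ch$-neighbourhood of the mixed blocks. This set has $|D|\le\Lambda\e n^d$.

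Let $A=A_\pi/R$, and take $T$ and $A'$ from Proposition \ref{map}. By parts (i) and (ii) and Lemma \ref{barrier}, Proposition \ref{glue} applies to $T(\cdot/R)$. It gives
\[
P\ge\int_A\Big(\dv T-\frac{C\Lambda^2\e}{\sigma(T)}\Big)-C\eta .
\]
Let $b(x)$ be the operator norm of $\nabla T-\mathrm{Id}$ for $\|\cdot\|_{T(x)}$, so that $b\le C$.

On $A'$ the eigenvalues of $\nabla T$ lie in $[0,2d]$ and have product one. Hence $\dv T\ge d+cb^2$ there. Also $\int_{A'}1/\sigma(T)\le C\log n$ by (iii). On $A\setminus A'$ we have $\dv T\ge2d$ by (iv), while $\Lambda^2\e/\sigma(T)\to0$ by (i). Therefore
\begin{equation}\label{slack}
P\ge d|W|-C\eta+c\int_Ab^2+c|A\setminus A'| .
\end{equation}

\begin{lem}\label{stab}
Let $s^2:=\eta+(P-d|W|)_+$. Then $|A\triangle(x_0+W)|\le Cs$ for some $x_0$.
\end{lem}

\begin{proof}
We may assume that $s$ is small.

\emph{Step 1: smoothing.} Let $\rho_t$ be a smooth probability density at scale $t$. We claim that
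\begin{equation}\label{naive}
\int\beta\big(\nabla(\rho_t*\1_A)\big)\le P+C\eta/t .
\end{equation}
Work in lattice units with $\rho=\rho_{tR}$. Apply \eqref{green} and \eqref{campbell} to $\rho(w-\cdot)z_\zeta$, for $w\in\R^d$ and $\zeta\in W$. This gives
\[
-\zeta\cdot\nabla(\rho*\1_{A_\pi})(w)\le\E\sum_{e\in\pa E}\om_e\,\rho(w-e)+C(|\nabla\rho|*\1_D)(w).
\]
Maximizing over $\zeta$ and integrating over $w$ proves \eqref{naive}.

Let $u=\rho_s*\rho_\eta*\1_A$. The first smoothing changes $\1_A$ in $L^1$ by at most $L\eta\le s$. The second changes it by at most $Cs$, by \eqref{naive} with $t=\eta$. With \eqref{slack}, and \eqref{naive} with $t=s$, we get
\[
\|u-\1_A\|_1\le Cs,\qquad\int ub\le Cs,\qquad\int\beta(\nabla u)\le d|W|+Cs.
\]
Also $-\int T\cdot\nabla u=\int u\dv T\ge d|W|-Cs$. Hence
\begin{equation}\label{core}
\int\sigma(T)\beta(\nabla u)\le\int\big(\beta(\nabla u)+T\cdot\nabla u\big)\le Cs .
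\end{equation}

\emph{Step 2: finding the centre.} Fix a small constant $r$. By Proposition \ref{map}(iii) and \eqref{slack}, the set $A\cap\{\gamma(T)\le r\}$ has measure at least $r^d|W|/2$. It lies in a box of bounded size. So it has a subset $A''$ of measure at least $c$ and $\gamma$-diameter at most $2r$. Pick $x_1\in A''$ and put $V=x_1+10rW$.

The derivative of $T$ is bounded by $C$ where $\gamma(T)\le1/2$. So for small $r$ we have $\gamma(T)\le1/2$ on all of $V$. By \eqref{core} and the Poincar\'e inequality, $u$ is within $Cs$ of a constant in $L^1(V)$. Since $A''\subset A\cap V$, it follows that $\int_V(1-u)\le Cs$.

Consequently $\int_V|\nabla T-\mathrm{Id}|\le Cs$, and $\int_V|T-(x-x_0)|\le Cs$ for some $x_0$. Averaging over $A''$ shows that $\gamma(x_0-x_1)\le4r$. Translate so that $x_0=0$; then $2rW\subset V$.

Let $f=\max(\gamma(x),\gamma(T))$. Then
\[
\int_r^{2r}\Big(|tW|-\int_{\{f<t\}}u\Big)dt\le\int_V\big(f-\gamma(x)\big)+r\int_V(1-u)\le Cs.
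\]
Fix $t\in[r,2r]$ with $\int_{\{f<t\}}u\ge t^d|W|-Cs$.

\emph{Step 3: a monotonicity formula.} We claim that $T\cdot\nabla f\le f+b$ almost everywhere. First, $T\cdot\nabla\gamma(x)\le\gamma(T)\le f$. Second, the derivative of $\gamma(T)$ in the direction $T$ equals $\xi\cdot(\nabla T\,T)$ for some $\xi$ with $\beta(\xi)\le1$ and $\xi\cdot T=\gamma(T)$. Since $\gap(\xi,T)\le\sigma(T)$ and $\|T\|_T\le1/\sigma(T)$, this derivative is at most $\gamma(T)+b$. The claim follows.

Let $\Psi(v)=(\max(v,t)^{-d}-1)_+$. This function is nonincreasing, and $0\le\Psi(f)\le C\sigma(T)$. By the claim, and since $\dv T\ge d-db$,
\[
\dv(\Psi(f)T)\ge d\big(t^{-d}\1_{\{f<t\}}-\1_{\{f<1\}}\big)-Cb .
\]
On the other hand, $\int u\dv(\Psi(f)T)\le C\int\sigma(T)\beta(\nabla u)\le Cs$ by \eqref{core}. Therefore
\[
\int_Wu\ge\int_{\{f<1\}}u\ge t^{-d}\int_{\{f<t\}}u-Cs\ge|W|-Cs.
\]
Since $|A|\le|W|$ and $\|u-\1_A\|_1\le Cs$, the lemma follows.
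\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{wulff}]
By \eqref{P} and \eqref{slack}, $J(H)/I(|H|)\ge1-C\eta$. The set $A_\pi\triangle R(x_0+W)$ contains at most $Csn^d+Ln^{d-1}$ lattice points, by Lemma \ref{stab}. With \eqref{volume} this gives $\mathcal A(H)\le Cs$. By \eqref{P},
\[
\mathcal A(H)^2\le C\eta+C\Big(\frac{J(H)}{I(|H|)}-1\Big)_+ .
\]
Together these bounds give $J(H)/I(|H|)\ge1+c\mathcal A(H)^2-C\eta$. Choose $\delta$ so that $4\delta<\alpha-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a positive $a'\in(a,\alpha)$, and take $6\delta<\alpha-a'$. By Lemma \ref{macro}, w.o.p.\ every $G_n\in\mathcal G_n$ satisfies $\kappa n^d\le|G_n|\le(1+n^{-a'})m_n$. Proposition \ref{upper} and Theorem \ref{wulff} give
\[
1+n^{-a'}\ge\frac{n\Chee}\varphi\ge\Big(\frac{m_n}{|G_n|}\Big)^{1/d}\big(1+c\,\mathcal A(G_n)^2-n^{-a'}\big).
\]
So $|n\Chee-\varphi|$, $\mathcal A(G_n)^2$ and $\big||G_n|/m_n-1\big|$ are all $O(n^{-a'})$. By the last bound, replacing $r_{G_n}W$ by $nW_{p,d}$ changes $O(n^{d-a'})$ vertices. Since $G_n\subset\Cn$, replacing $\Ci$ by $\Cn$ can only shrink the symmetric difference.
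\end{proof}

\appendix
\section{\textbf{Tools from percolation and geometry}}

\subsection{Tools from percolation}

\begin{lem}\label{good}
Let $\ell=(\log n)^2$. With overwhelming probability the following hold in $[-n^2,n^2]^d$, with distances measured in $\ell^\infty$.

(i) Every vertex is within $\ell$ of $\Ci$, and every finite cluster has diameter at most $\ell$.

(ii) Vertices of $\Ci$ at distance at most $5\ell$ are joined by an open path of length at most $C\ell$.

(iii) If the boundary of $S\subset[-Cn,Cn]^d$ meets at most $L(n/k)^{d-1}$ blocks, then $|\Ci\cap S|=\theta|S|+O(Ln^{d-\alpha})$. This applies in particular to convex sets.
\end{lem}

\begin{proof}
At a given vertex, each statement in (i) fails with probability at most $Ce^{-c\ell}$; see \cite{Pisztora} and \cite[Theorems 8.18 and 8.21]{Grimmett}.

Antal and Pisztora \cite{AP} show that two vertices $x,y$ are connected at graph distance more than $C|x-y|$ with probability at most $Ce^{-c|x-y|}$. For (ii), join both vertices to a third vertex of $\Ci$ at distance about $10\ell$.

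For (iii), use (i) to replace the event $\{v\in\Ci\}$ by the event that the cluster of $v$ reaches distance greater than $\ell$. The bounded differences inequality shows that, w.o.p., every half-open block contains $\theta k^d+O(Lk^{d/2})$ vertices of $\Ci$. Sum over blocks, using $k^{-d/2}\le n^{-\alpha}$.
\end{proof}

\begin{lem}[{Gold \cite[Appendix A]{Gold}}]\label{macro}
There is $\kappa>0$ such that, outside an event of probability $C\exp(-cn^{(d-1)/2d})$, every $G_n\in\mathcal G_n$ has $|G_n|\ge\kappa n^d$.
\end{lem}

\begin{thm}[Talagrand \cite{Talagrand}]\label{tal}
Let $G$ be concave and $K$-Lipschitz on $[0,1]^N$ for the Euclidean norm. Under any product measure, $\mathbb P(|G-\E G|\ge t)\le C\exp(-ct^2/K^2)$, with universal constants.
\end{thm}

\subsection{Tools from geometry}

\begin{thm}[Brenier \cite{Brenier}]\label{brenier}
Let $\lambda_1,\lambda_2$ be absolutely continuous, compactly supported measures of equal mass, with $\lambda_2$ carried by a compact set $\mathcal K$. There is a continuous $w_0$ on $\mathcal K$ such that the gradient of $\max_{\xi\in\mathcal K}(x\cdot\xi-w_0(\xi))$ pushes $\lambda_1$ to $\lambda_2$. This gradient has an inverse almost everywhere.
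\end{thm}

\begin{lem}\label{barrier}
Let $B(\zeta):=\log\int_{\R^d}e^{-\gap(\xi,\zeta)}d\xi$. Then $\nabla B$ is a diffeomorphism from the interior of $W$ onto $\R^d$, and
\[
c\|m\|_\zeta^2\le B''(\zeta)[m,m]\le C\|m\|_\zeta^2,\qquad
c\Big(\frac1{\sigma(\zeta)}-1\Big)\le\beta(\nabla B(\zeta))\le\frac d{\sigma(\zeta)} .
\]
\end{lem}

\begin{proof}
Give $\xi$ the density proportional to $e^{-\gap(\xi,\zeta)}$. Then $\nabla B$ and $B''$ are its mean and covariance, and $\gap(\xi,\zeta)$ has the Gamma law with parameter $d$. Both upper bounds follow.

On the convex body $K=\{\gap(\cdot,\zeta)\le1\}$, the density is at least $1/(e\,d!\,|K|)$. Under the uniform law on a convex body, the standard deviation of $\xi\cdot m$ is at least $c$ times the length of its range. Since $0\in K$, this length is at least $\|m\|_\zeta$. This gives the lower bound on $B''$.

By symmetry $\nabla B(0)=0$. For $\hat\zeta\in\pa W$ we have $\|\hat\zeta\|_{t\hat\zeta}\ge1/(1-t)$. Integrating $B''(t\hat\zeta)[\hat\zeta,\hat\zeta]$ in $t$ gives the remaining bound. Thus $B$ is strictly convex and its gradient blows up at $\pa W$, which proves the first claim.
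\end{proof}

The last lemma is a form of the economic cap covering \cite{BL}. For $\beta(\xi)=1$, let $\mathcal C_\xi(s):=\{\zeta\in W:\gap(\xi,\zeta)\le s\}$.

\begin{lem}\label{caps}
For small $s>0$ there are finitely many $\xi_j$ with $\beta(\xi_j)=1$ such that $\max_j\xi_j\cdot x\ge(1-Cs)\gamma(x)$ for all $x$, and $\sum_j|\mathcal C_{\xi_j}(\lambda s)|\le C\lambda^ds$ for all $\lambda\ge1$.
\end{lem}

\begin{proof}
Let $\zeta_\xi$ be the centroid of $\mathcal C_\xi(s)$. A convex body $K$ with centroid at the origin satisfies $-K\subset dK$. Hence $\mathcal C_\xi(s)\subset\zeta_\xi+dM_{\zeta_\xi}$.

Choose a maximal family of $\xi_j$ for which the sets $\zeta_{\xi_j}+\frac15M_{\zeta_{\xi_j}}$ are disjoint. By \eqref{slow} these sets lie in $W\setminus(1-2s)W$. So $\sum_j|\mathcal C_{\xi_j}(s)|\le Cs$, and the family is finite. Convexity gives $|\mathcal C_\xi(\lambda s)|\le\lambda^d|\mathcal C_\xi(s)|$.

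Every point of $\pa W$ lies in some $\mathcal C_\xi(s)$. By maximality and \eqref{slow}, $\gap(\xi_j,\zeta_\xi)\le3s/2$ for some $j$. By \eqref{slow} again, $\gap(\xi_j,\cdot)\le2(d+1)s$ on $\mathcal C_\xi(s)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alexander} K. S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997).
\bibitem{AB} G. Allaire and R. Brizzi. A multiscale finite element method for numerical homogenization. \emph{Multiscale Model. Simul.} 4 (2005).
\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996).
\bibitem{BR} A. Bach and M. Ruf. Fluctuation estimates for the multi-cell formula in stochastic homogenization of partitions. \emph{Calc. Var.} 61 (2022).
\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988).
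\bibitem{BEKR} B. Barber, J. Erde, P. Keevash and A. Roberts. Isoperimetric stability in lattices. arXiv:2007.14457.
\bibitem{BLPR} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal. Isoperimetry in two-dimensional percolation. \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{Brenier} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44 (1991).
\bibitem{CdlL} L. Caffarelli and R. de la Llave. Planelike minimizers in periodic media. \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga. Plane-like minimizers and differentiability of the stable norm. \emph{J. Geom. Anal.} 24 (2014).
\bibitem{CL} M. Cicalese and G. P. Leonardi. Maximal fluctuations on periodic lattices: an approach via quantitative Wulff inequalities. \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{Dembin} B. Dembin. Existence of the anchored isoperimetric profile in supercritical bond percolation in dimension two and higher. arXiv:1810.11239.
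\bibitem{DG} B. Dembin and C. Garban. Superconcentration for minimal surfaces in first passage percolation and disordered Ising ferromagnets. arXiv:2301.11248.
\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli. A mass transportation approach to quantitative isoperimetric inequalities. \emph{Invent. Math.} 182 (2010).
\bibitem{Gold} J. Gold. Isoperimetry in supercritical bond percolation in dimensions three and higher. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 2092--2158.
\bibitem{Grimmett} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.
\bibitem{Kozlov} S. M. Kozlov. Averaging of random operators. \emph{Mat. Sb.} 109 (1979).
\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986).
\bibitem{MS} E. Mainini and B. Schmidt. Maximal fluctuations around the Wulff shape for edge-isoperimetric sets in $\Z^d$: a sharp scaling law. arXiv:2003.01679.
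\bibitem{NN} Y. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{Pisztora} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{PR} E. B. Procaccia and R. Rosenthal. Concentration estimates for the isoperimetric constant of the supercritical percolation cluster. \emph{Electron. Commun. Probab.} 17 (2012).
\bibitem{Talagrand} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{WSHD} J. Warren, S. Schaefer, A. Hirani and M. Desbrun. Barycentric coordinates for convex sets. \emph{Adv. Comput. Math.} 27 (2007).
\end{thebibliography}
\end{document}
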